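\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title{Agreement in Groups: Exact Criteria and Minimal Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One group is more agreeable than another if it unanimously accepts every signal-contingent plan that the other does. Bilotta, Braghieri, Raymond and Whitmeyer characterize this order for pairs with a common prior and a fixed reservation payoff. We characterize it for any number of agents and any priors, both under that benchmark and when the outside option is to act optimally without the signal. We also find the exact number of actions needed to test the order, for all numbers of agents, states and signals. For $N$ agents and sufficiently many states and signals, it is $(1+\sqrt{8N+1})/2$, rounded down under a fixed reservation payoff and rounded up under a prior-optimal one with a common prior. Without a common prior, the prior-optimal benchmark requires exponentially many actions. In the original setting, two suffice.
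\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Committees often commit to a rule before the evidence arrives. A hospital board adopts a treatment protocol, and a lender's credit committee decides how scores will map into loans. Members who read the evidence differently will endorse different rules, so the set of rules that pass unanimously says something about how much they agree.

\citet{BBRW}, henceforth BBRW, build a measure of agreement on this idea. They rank one pair of subjective models above another if, in every decision problem, it accepts every plan that the other accepts. Their main result (Proposition 1) is that this happens exactly when both models of the first pair are convex combinations of those of the second.

That result has three limits. It concerns two agents with a common prior. Its outside option is an arbitrary number, although agents who turn down a plan can usually still take their best uninformed action. For this \emph{prior-optimal} benchmark, BBRW point out that their criterion is not necessary, and they give no replacement in terms of the models. Finally, its converse uses decision problems with one action per signal. It therefore does not say whether the criterion is the right one for a committee that faces only a few options.

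We remove all three limits. Suppose the less agreeable group has $N$ members, and let $t_N=(1+\sqrt{8N+1})/2$. The counts below are those for sufficiently many states and signals. The propositions give exact counts for all sizes.

With a fixed reservation payoff, the convex-hull criterion already follows from problems with $\lfloor t_N\rfloor$ actions. For pairs, this strengthens BBRW's theorem from all decision problems to binary ones.

With the prior-optimal benchmark and a common prior, the criterion changes. Each model of the more agreeable group must become a mixture of the other group's models once it is suitably diluted with noise. This comparison is prior independent, and testing it takes $\lceil t_N\rceil$ actions.

With the prior-optimal benchmark and arbitrary priors, there is again a linear criterion. The number of actions is now governed by cyclic polytopes and has order $\varphi^N/\sqrt N$, where $\varphi$ is the golden ratio. For twenty agents, giving up the common prior raises it from $7$ to $4301$.

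\subsection{Related Work.}
The convex-hull criterion for $N$ agents is a standard separation argument, familiar from the theory of unanimity preferences \citep{GMM}, and we claim no novelty for it. Our criteria for the prior-optimal benchmark also come from linear duality. Most of the work lies in the sharp bounds on the number of actions.

Comparisons with a bounded number of actions go back to \citet{Blackwell}; see \citet{Chen} for recent work on binary problems. \citet{Wang} extends Blackwell's order to ambiguous experiments. These papers compare optimized values, whereas we hold the plan fixed. \citet{MS} ask when a misspecified decision maker gains from an experiment relative to acting on the prior.

Our rank-reduction lemma is due to \citet{Meshulam}; see \citet{dSP} for its history and extremal cases. The proof we include follows the method of \citet{Barvinok} and \citet{Pataki}, and \citet{LP} prove a related bound for operator spaces. For arbitrary priors we use the upper bound theorem of \citet{McMullen}, in the spirit of the work of \citet{Klee} on unbounded polyhedra.

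\medskip
\noindent\textbf{Roadmap.} Section \ref{sec:model} sets up the model and Section \ref{sec:main} states the results. Section \ref{sec:disc} discusses Blackwell dominance, different payoffs and infinite spaces. Section \ref{sec:con} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Framework}
There are finite sets $\Omega$ of states and $S$ of signals, with $|\Omega|=n\ge2$ and $|S|=k\ge2$. A \emph{belief} is a distribution $P\in\Delta(\Omega\times S)$, viewed as an $n\times k$ matrix. Its \emph{prior} is the vector of row sums $p=P\one$. A \emph{group} is a list $\bP=(P_1,\dots,P_N)$ of beliefs, with priors $p_1,\dots,p_N$ and $N\ge1$. If all priors equal a full-support $p$, we write $P_i(\omega,s)=p(\omega)m_i(s\mid\omega)$ and call $m_i$ agent $i$'s \emph{model}.

A decision problem is a finite set $A$ of actions with payoff vectors $u_a\in\R^\Omega$. A \emph{protocol} is a map $\sigma\colon S\to\Delta(A)$. It induces a \emph{plan}, the matrix $X$ with columns $x_s=\sum_a\sigma(a\mid s)u_a$. Its expected payoff under $P$ is the entrywise inner product $P\cdot X$. An agent with belief $P$ and prior $p$ \emph{accepts} the protocol if
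\begin{align*}
P\cdot X&\ge\bar u&&\text{under the \emph{fixed benchmark},}\\
P\cdot X&\ge\max_{a\in A}p\cdot u_a&&\text{under the \emph{prior-optimal benchmark}.}
\end{align*}
In the first case the scalar $\bar u$ is part of the decision problem.

\begin{defn}
Write $\bP'\succeq^I\bP$ if, under the fixed benchmark, in every decision problem, every protocol accepted by all members of $\bP$ is accepted by all members of $\bP'$. Define $\bP'\succeq^*\bP$ in the same way under the prior-optimal benchmark. The relations $\succeq^I_q$ and $\succeq^*_q$ use only problems with at most $q$ actions.
\end{defn}

For pairs with a common prior, $\succeq^I$ is BBRW's inclusion preorder and $\succeq^*$ is the variant in their online appendix. Throughout, $N$ is the size of $\bP$. The size of $\bP'$ plays no role, because its members can be checked one at a time.

\subsection{A Geometric Interpretation}
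A \emph{witness} against a belief $P_0$ is a decision problem and a protocol that all of $\bP$ accept and $P_0$ rejects. We call $P_0$ the \emph{outsider}. A comparison fails exactly when there is a witness against some member of $\bP'$.

A plan can be induced from a set of actions exactly when its columns lie in the convex hull of their payoff vectors. A small witness is therefore a polytope with few vertices around the columns of a suitable plan. Under the fixed benchmark, only the dimension spanned by the columns matters. Under the prior-optimal benchmark, the polytope must also stay below one hyperplane for each prior, since a better action would raise that agent's outside option.

\section{Measuring Disagreement}\label{sec:main}

Let $t_N=(1+\sqrt{8N+1})/2$, the positive solution of $t(t-1)/2=N$. We call a bound of $q$ actions \emph{sharp} if, for every $N\ge1$ and $n,k\ge2$, some comparison holds in all problems with $q-1$ actions and fails in a problem with $q$.

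\subsection{A Fixed Reservation Payoff}

\begin{proposition}\label{p:fixed}
Let $q=\min\{n+1,\,k,\,\lfloor t_N\rfloor\}$. For arbitrary priors, the following are equivalent:
\begin{enumerate}
\item $\bP'\succeq^I\bP$.
\item $\bP'\succeq^I_q\bP$.
\item Every member of $\bP'$ lies in $\conv\{P_1,\dots,P_N\}$.
\end{enumerate}
The bound is sharp, even if all agents share a given full-support prior.
\end{proposition}

With a common full-support prior, the prior cancels from (3). For $N=2$, the equivalence of (1) and (3) is then BBRW's theorem, and $q=2$. A pair that is more agreeable in all binary decisions is thus more agreeable in all decisions. This can fail from $N=3$ on.

\subsection{A Prior-Optimal Reservation Action}
A \emph{dilution} of a model $m$ is a model $\lambda m+(1-\lambda)\one\rho^\top$, where $\lambda\in(0,1]$ and $\rho\in\Delta(S)$. With probability $1-\lambda$, the signal is replaced, unobservably, by a draw from $\rho$.

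\begin{proposition}\label{p:common}
Suppose all agents share a full-support prior, and let $q=\min\{n+1,\,k,\,\lceil t_N\rceil\}$. The following are equivalent:
\begin{enumerate}
\item $\bP'\succeq^*\bP$.
\item $\bP'\succeq^*_q\bP$.
\item Every model in $\bP'$ has a dilution in $\conv\{m_1,\dots,m_N\}$.
\end{enumerate}
In particular, the comparison does not depend on the prior. The bound is sharp at every full-support prior.
\end{proposition}

When the signal is noise, no protocol beats the prior-optimal action. So an agent who accepts a protocol under a diluted model would also accept it under the undiluted one. Proposition \ref{p:common} says that this argument and averaging account for every comparison.

\begin{example}
Pairs can need three actions. Take a uniform prior on two states and
\[
m_1=\begin{pmatrix}\frac12&\frac16&\frac13\\[2pt]\frac16&\frac12&\frac13\end{pmatrix},\qquad
m_2=\begin{pmatrix}\frac12&\frac12&0\\[2pt]\frac12&\frac12&0\end{pmatrix},\qquad
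m_0=\begin{pmatrix}\frac13&\frac13&\frac13\\[2pt]\frac13&\frac13&\frac13\end{pmatrix}.
\]
The outsider rejects exactly those protocols that sometimes use an action that is not prior-optimal. Agent 2 vetoes such actions after the first two signals. With two actions, one of them inferior, a witness must then play the prior-optimal action after both of those signals. Agent 1 gains nothing from that, loses after the third signal, and vetoes. With the three actions $(1,-1)$, $(-1,1)$ and $(-1,-1)$, played after the three signals in this order, agents 1 and 2 get their benchmark $0$ and the outsider gets $-1/3$.
\end{example}

\subsection{Arbitrary Priors}
Define
\[
\mathcal H(\bP)=\Big\{\sum_i\alpha_iP_i+\sum_i\beta_i\big(P_i-p_i\rho_i^\top\big):\ \alpha_i,\beta_i\ge0,\ \sum_i\alpha_i=1,\ \rho_i\in\Delta(S)\Big\}.
\]
Its elements start from an average of the group's beliefs and move away from uninformative beliefs. For $N\ge h\ge1$, let
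\[
f(N,h)=\binom{N-\lceil h/2\rceil}{\lfloor h/2\rfloor}+\binom{N-\lfloor h/2\rfloor-1}{\lceil h/2\rceil-1},\qquad g(N,h)=f(N,h)+h-1.
\]
For $N>h\ge2$, $f(N,h)$ is the number of facets of the cyclic $h$-polytope with $N$ vertices.

\begin{proposition}\label{p:het}
Let $q=\min\big\{k+1,\ \max_{1\le h\le\min\{n,N\}}g(N,h)\big\}$. For arbitrary priors, the following are equivalent:
\begin{enumerate}
\item $\bP'\succeq^*\bP$.
\item $\bP'\succeq^*_q\bP$.
\item Every member of $\bP'$ lies in $\mathcal H(\bP)$.
\end{enumerate}
The bound is sharp, even if all beliefs have full support.
\end{proposition}

With different priors, the actions are confined to a polyhedron with up to $N$ facets. Unanimity can force the protocol to visit every vertex and every unbounded edge of it. By Stirling's formula, $\max_hg(N,h)=\Theta(\varphi^N/\sqrt N)$ with $\varphi=(1+\sqrt5)/2$. The table compares the three counts when $n$ and $k$ are large.

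\begin{center}
\begin{tabular}{lrrrrrrr}
\toprule
$N$&1&2&3&4&6&10&20\\
\midrule
Fixed benchmark&2&2&3&3&4&5&6\\
Prior-optimal, common prior&2&3&3&4&4&5&7\\
Prior-optimal, arbitrary priors&2&3&4&6&12&55&4301\\
\bottomrule
\end{tabular}
\end{center}

\section{Discussion}\label{sec:disc}

\subsection{Blackwell Dominance and Agreement}
BBRW's order is independent of Blackwell's. The prior-optimal order is not. Dilutions are garblings, so under a common prior $\bP'\succeq^*\bP$ implies that every model in $\bP'$ Blackwell dominates some mixture of the models in $\bP$.

Their cosine completion also fails to extend $\succeq^*$. Let $D$ and $D'$ be the symmetric binary experiments with accuracies $0.8$ and $0.7$. Since $D'$ is a dilution of $D$, the pairs $(D,D')$ and $(D',D')$ are equivalent under $\succeq^*$. Only the second has cosine similarity one.

\subsection{Disagreement about Payoffs}
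Suppose each action yields attributes $u(a,\omega,\theta)$, with $\theta$ in a finite set $\Theta$, and agent $i$ weights them by $w_i\in\Delta(\Theta)$. Unrelated payoff functions correspond to distinct point masses $w_i$. Agent $i$ then behaves as if the state were $(\omega,\theta)$ and her belief were $P_i\otimes w_i$. The equivalences in Propositions \ref{p:fixed} and \ref{p:het} therefore cover disagreement about payoffs too, with $n|\Theta|$ states.

\subsection{Infinite Spaces}
Let $\Omega$ and $S$ be arbitrary measurable spaces. Keep action sets finite, and require payoffs to be bounded and measurable and protocols to be measurable. In the definition of $\mathcal H(\bP)$, read $p_i\rho_i^\top$ as $p_i\otimes\rho_i$.

\begin{proposition}\label{p:inf}
The equivalences in Propositions \ref{p:fixed}--\ref{p:het} hold with $n=k=\infty$ in the formulas for $q$, provided condition (3) of Propositions \ref{p:common} and \ref{p:het} is replaced by membership in the total-variation closure of $\mathcal H(\bP)$.
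\end{proposition}

The closure is needed. Take $N=1$, $P_1=p\otimes\rho$ and $P_0=p\otimes\rho'$, where $\rho'$ has an essentially unbounded density with respect to $\rho$. A protocol that $P_1$ accepts is almost surely prior-optimal, so $P_0$ accepts it. Yet every element of $\mathcal H(\bP)$ is bounded above by a multiple of $P_1$, and $P_0$ is not.

\section{Conclusion}\label{sec:con}

Under either benchmark, comparing groups by the plans they accept reduces to a linear test on beliefs. The benchmarks differ in how large a decision problem must be to reveal a failure of that test. About $\sqrt{2N}$ actions suffice when agents share an outside option, and exponentially many may be needed when each computes hers from her own prior. Like BBRW, we allow protocols to randomize. Our counts do not address deterministic protocols.

\appendix
\section{Proofs}

\subsection{Preliminaries}
Let $\tau(d)$ be the largest integer $r\ge0$ with $\binom{r+1}2\le d$. Then
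\[
\lfloor t_N\rfloor=\tau(N)+1,\qquad\lceil t_N\rceil=\tau(N-1)+2.
\]
For a subspace $E\subseteq\R^\Omega$, let $E^S$ be the space of matrices with columns in $E$.

\begin{lemma}[Meshulam]\label{l:rank}
If a linear map $\ell$ on $E^S$ has a range of dimension at most $d$, then each of its values is attained at a matrix of rank at most $\tau(d)$.
\end{lemma}
\begin{proof}
Take a matrix of least rank $r$ attaining the value, and factor it as $UW^\top$, where both factors have $r$ columns and those of $U$ lie in $E$. If $\binom{r+1}2>d$, some nonzero symmetric $r\times r$ matrix $H$ has $\ell(UHW^\top)=0$. It has a real eigenvalue $\lambda\ne0$. Then $U(I-H/\lambda)W^\top$ attains the same value with smaller rank, a contradiction.
\end{proof}

\begin{lemma}\label{l:simplex}
Suppose the affine hull of the columns of $X$ has dimension $r$. Then $r\le\min\{n,k-1,\rank X\}$. The plan $X$ can be induced by $r+1$ actions lying in this hull, and cannot be induced by fewer actions. If, for a prior $p$, the numbers $p\cdot x_s$ are nonpositive and not all equal to one negative number, the $r+1$ actions can be chosen with $\max_ap\cdot u_a=0$.
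\end{lemma}
\begin{proof}
A large simplex in the hull contains the columns, and $r$ points span an affine space of dimension at most $r-1$. If every $p\cdot x_s$ is zero, any such simplex gives the last claim. Otherwise $z_1=-p\cdot x$ is nonconstant on the hull. Complete it to affine coordinates $z_1,\dots,z_r$ that are nonnegative on the columns, and use the simplex $\{z\ge0,\ \sum_jz_j\le R\}$ with $R$ large.
\end{proof}

\begin{lemma}\label{l:dual}
Under the prior-optimal benchmark, there is no witness against $P_0$ if $P_0\in\mathcal H(\bP)$. Otherwise there is one with at most $k+1$ actions.
\end{lemma}
\begin{proof}
Suppose the group accepts a plan $X$, and let $b_i=\max_ap_i\cdot u_a$. Then $P_i\cdot X\ge b_i\ge p_i\cdot x_s$ for all $i,s$, so $(P_i-p_i\rho_i^\top)\cdot X\ge0$. If $P_0\in\mathcal H(\bP)$, taking row sums gives $p_0=\sum_i\alpha_ip_i$. Hence $P_0\cdot X\ge\sum_i\alpha_ib_i\ge\max_ap_0\cdot u_a$.

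The set $\mathcal H(\bP)$ is the sum of a polytope and a finitely generated cone, so it is closed and convex. If it omits $P_0$, strict separation gives $X$ with
\begin{equation}\label{e:sep}
P_i\cdot X>P_0\cdot X\quad\text{and}\quad P_i\cdot X\ge p_i\cdot x_s\qquad\text{for all }i\ge1,\ s\in S.
\end{equation}
Take as actions the columns of $X$ and a safe action paying $\min_{i\ge1}P_i\cdot X$ in every state. Playing $x_s$ after $s$ is a witness.
\end{proof}

For sharpness, it suffices to give an example with at most $N$ agents, $n$ states and $k$ signals. Indeed, we may duplicate agents, and split a state or a signal in proportions common to all agents. Averaging payoffs over split states, and the protocol over split signals, turns a witness for the enlarged example into a witness for the original with as many actions. Witnesses also lift in the other direction.

\subsection{Proof of Proposition \ref{p:fixed}}
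\begin{proof}
Clearly (3) implies (1), and (1) implies (2). If $P_0\notin\conv\{P_1,\dots,P_N\}$, some $X$ has $(P_i-P_0)\cdot X>0$ for $i=1,\dots,N$. By Lemma \ref{l:rank} we may take $\rank X\le\tau(N)$. By Lemma \ref{l:simplex}, at most $q$ actions induce $X$. Setting $\bar u=\min_{i\ge1}P_i\cdot X$ gives a witness, so (2) implies (3).

For sharpness, let $r=q-1$ and $d=\binom{r+1}2\le N$. Use states $1,\dots,r$, with any full-support prior, and signals $0,\dots,r$. Define the $r\times r$ matrix $W(X)$ by
\[
W(X)_{\omega s}=X(\omega,s)-X(\omega,0),\qquad1\le\omega,s\le r.
\]
Choose a basis of the symmetric $r\times r$ matrices consisting of positive definite matrices. Write the coordinates of $W(X)+W(X)^\top$ in this basis as $D_1\cdot X,\dots,D_d\cdot X$. The matrices $D_i$ are linearly independent and have zero row sums.

Let $P_0$ be a strictly positive belief with the given prior, and let $P_i=P_0+\varepsilon D_i$ for small $\varepsilon>0$. By linear independence, $P_0$ is outside the convex hull of the $P_i$, so a witness exists. In any witness, $D_i\cdot X>0$ for all $i$. Then $W(X)+W(X)^\top$ is positive definite, so $W(X)$ is invertible. The $r+1$ columns of $X$ are thus affinely independent, and $q$ actions are needed.
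\end{proof}

\subsection{Proof of Proposition \ref{p:common}}
\begin{proof}
\emph{The criterion.} Under a common prior $p$, a belief lies in $\mathcal H(\bP)$ exactly when it equals $(1+\beta)\bar P-\beta p\rho^\top$ for some $\beta\ge0$, $\rho\in\Delta(S)$ and $\bar P\in\conv\{P_1,\dots,P_N\}$. Divide row $\omega$ by $p(\omega)$ and put $\lambda=1/(1+\beta)$. Lemma \ref{l:dual} then shows that (1) and (3) are equivalent.

\emph{The upper bound.} This part does not use full support. Take a witness against $P_0$, and subtract the payoff vector of a prior-optimal action from all actions. Write its plan as $X=Y-\one c^\top$, with $Y\in(p^\perp)^S$ and $c\in\R^S$. Let $\mu_i$ be the signal marginal of $P_i$. For $0\le i\le N$ let $\ell_i(Y)=P_i\cdot Y$, and let $\ell=(\ell_0,\dots,\ell_N)$. Then
\begin{equation}\label{e:sys}
c\ge0,\qquad\ell_i(Y)\ge\mu_i\cdot c\quad(1\le i\le N),\qquad\ell_0(Y)<\mu_0\cdot c.
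\end{equation}
By Lemma \ref{l:simplex}, it suffices to solve \eqref{e:sys} with $\rank X\le\tau(N-1)+1$ and with $c$ not a positive constant vector.

\emph{Case 1: $\ell$ is onto $\R^{N+1}$.} Then \eqref{e:sys} has a solution with $c=0$. By Lemma \ref{l:rank} it has one with $c=0$ and rank at most $\tau(N+1)$. Since $N$ and $N+1$ are not both triangular numbers, $\tau(N+1)\le\tau(N-1)+1$.

\emph{Case 2: $\ell$ is not onto, and some $Y^+$ has $\ell_i(Y^+)>0$ for all $i\ge1$.} Add a small multiple of $Y^+$ to $Y$, so that all $N+1$ inequalities involving $Y$ are strict. As $\ell\ne0$, we can perturb $c\ge0$ so that it is nonconstant and $\ell(wc^\top)\ne0$ for some $w\in p^\perp$. Modulo the line through $\ell(wc^\top)$, the range of $\ell$ has dimension at most $N-1$. Lemma \ref{l:rank} gives $Y'$ of rank at most $\tau(N-1)$ and $\theta\in\R$ with $\ell(Y'+\theta wc^\top)=\ell(Y)$. Take $X=Y'+(\theta w-\one)c^\top$.

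\emph{Case 3: there is no such $Y^+$.} By Gordan's theorem, $\sum_{i\ge1}\alpha_i\ell_i=0$ for some probability vector $\alpha$. Then \eqref{e:sys} gives $\sum_i\alpha_i\mu_i\cdot c\le0$, so $c$ has a zero entry. If $\ell_0$ is not in the span of $\ell_1,\dots,\ell_N$, then \eqref{e:sys} has a solution with $c=0$, and we finish as in Case 1. Otherwise the range of $\ell$ has dimension at most $N-1$. Keep $c$ and use Lemma \ref{l:rank} to replace $Y$ by a matrix of rank at most $\tau(N-1)$.

\emph{Sharpness.} With one action, everyone accepts. An uninformative $m_0$ violates (3) when $\bP$ consists of copies of an informative model. This settles $q=2$.

For $q\ge3$, let $r=q-2$ and $d=\binom{r+1}2\le N-1$. Use states $0,\dots,r$ and signals $0,\dots,r,*$. Define $D_1,\dots,D_d$ as in the previous proof, but from
\[
W(X)_{\omega s}=X(\omega,s)-X(\omega,0)-X(0,s)+X(0,0),\qquad1\le\omega,s\le r.
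\]
They now have zero row and column sums. Let $\rho$ be uniform on all signals and $\rho'$ uniform on $\{0,\dots,r\}$. For small $\varepsilon>0$, set
\[
P_0=p\rho^\top,\qquad P_i=p\rho^\top+\varepsilon D_i\quad(1\le i\le d),\qquad P_{d+1}=p\rho'^{\top}.
\]
System \eqref{e:sys} now says that $c_s=0$ for $s\ne*$, that $c_*>0$, and that $\varepsilon D_i\cdot Y\ge\rho\cdot c$ for $i\le d$. It has a solution, because $W$ maps $(p^\perp)^S$ onto the $r\times r$ matrices. So a witness exists. In every solution $W(X)=W(Y)$ is invertible, so $x_0,\dots,x_r$ are affinely independent. They lie in $p^\perp$ and $x_*$ does not. Hence $r+2=q$ actions are needed.
\end{proof}

\subsection{Proof of Proposition \ref{p:het}}
For $h\ge2$ we have $f(h,h)=2$, and $f(M,h)$ is strictly increasing in $M\ge h$. Therefore
\begin{equation}\label{e:mono}
f(M,h)+N-M\le f(N,h)\quad(2\le h\le M\le N),\qquad g(N,h)\ge N+1.
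\end{equation}
We use the upper bound theorem: an $h$-polytope with at most $M$ vertices has at most $f(M,h)$ facets \citep{McMullen}.

\begin{lemma}\label{l:poly}
Let $\pi_1,\dots,\pi_M$ be distinct priors spanning a space $E$ of dimension $h\ge2$. Let $B=\{x\in E:\pi_j\cdot x\le b_j\text{ for all }j\}$, let $I(x)$ be the set of constraints tight at $x$, and let
\[
\Sigma=\sum_{w\text{ vertex of }B}\big(|I(w)|-h+1\big).
\]
\begin{enumerate}
\item[(a)] $\Sigma\le f(M,h)-1$. If equality holds, $B$ has at most $h$ unbounded edges.
\item[(b)] For all $M\ge h\ge2$, there is such a $B$ in $E=\R^h$ with $f(M,h)-1$ vertices, each having $|I(w)|=h$, and with $h$ unbounded edges.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M=h$, then $B$ is a translated simplicial cone and both claims are clear. Let $M>h$. Identify $E$ with the affine functions on the $(h-1)$-dimensional affine hull of the $\pi_j$. Then $B$ consists of the functions lying below the lifted points $(\pi_j,b_j)$. The lower facets of the convex hull of these points project to a regular subdivision of $\conv\{\pi_j\}$. Vertices $w$ of $B$ correspond to its maximal cells $\conv\{\pi_j:j\in I(w)\}$. Unbounded edges correspond to its $(h-2)$-dimensional boundary cells.

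(a) Replace $b$ by $b+\varepsilon\eta$, where $\eta$ is generic and close to $(\|\pi_j\|^2)_j$. For small $\varepsilon>0$, this refines each cell by the regular subdivision that $\eta$ induces on its points \citep[Section 2.3]{DRS}. By genericity and strict convexity, that subdivision is a triangulation with all $|I(w)|$ points as vertices. It has at least $|I(w)|-h+1$ maximal simplices: order them so that each after the first shares a facet with an earlier one, and so adds at most one vertex.

The perturbed hull therefore has at least $\Sigma$ lower facets. By genericity it is an $h$-polytope whose nonvertical facets are simplices. It has at most $f(M,h)$ facets, and at least one is an upper facet. This proves the inequality. If equality holds, that upper simplex is the only facet that is not a lower one. The refined subdivision then has exactly $h$ boundary cells of dimension $h-2$, and the original one has no more.

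(b) A Schlegel diagram of the cyclic $h$-polytope with $M$ vertices is a regular triangulation of an $(h-1)$-simplex \citep[Section 5.2]{Ziegler}. It has $M$ vertices, $f(M,h)-1$ maximal cells and $h$ boundary cells of dimension $h-2$. Let the $\pi_j$ be the barycentric coordinates of its vertices, and the $b_j$ heights that induce it.
\end{proof}

\begin{proof}[Proof of the equivalences]
Lemma \ref{l:dual} gives the equivalence of (1) and (3), and the bound $k+1$. Suppose a witness against $P_0$ exists. Let $\pi_1,\dots,\pi_M$ be the distinct priors in $\bP$, with $p_i=\pi_{j(i)}$. Let $E$ be their span and $h=\dim E$.

If $p_0\notin\conv\{\pi_j\}$, choose $u$ with $p_0\cdot u>0>\pi_j\cdot u$ for all $j$. With actions $0$ and $u$, always playing $0$ is a witness. So assume $p_0\in\conv\{\pi_j\}$. If $h=1$, the prior is common and $\tau(N-1)+2\le N+1$ actions suffice by the previous proof. This is enough, since $g(1,1)=2$ and $g(N,2)=N+1$. For $h\ge2$ we construct a witness with at most $g(N,h)$ actions.

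\emph{Step 1: payoff directions that no prior sees.} For $Y\in(E^\perp)^S$, let
\[
\ell(Y)=(-P_0\cdot Y,\ P_1\cdot Y,\dots,P_N\cdot Y).
\]
Let $L$ be the range of $\ell$, and $d=\dim L$. If $d=N+1$, Lemma \ref{l:rank} gives $Y$ of rank at most $\tau(N+1)\le N$ with $\ell(Y)\gg0$. By Lemma \ref{l:simplex}, at most $N+1$ actions in $E^\perp$ induce it. All benchmarks are then zero, so this is a witness. Assume from now on that $d\le N$.

\emph{Step 2: an extreme solution.} Define a pointed polyhedral cone and a linear map by
\begin{align*}
\mathcal K&=\{(X,b)\in E^S\times\R^M:\ 0\le b_j,\ \ \pi_j\cdot x_s\le b_j\text{ for all }j,s\},\\
G(X,b)&=\big(-P_0\cdot X,\ P_1\cdot X-b_{j(1)},\ \dots,\ P_N\cdot X-b_{j(N)}\big).
\end{align*}
Call $(X,b)\in\mathcal K$ \emph{good} if $G(X,b)+L$ meets $\R_{++}\times\R^N_+$, and \emph{strictly good} if it meets $\R^{N+1}_{++}$.

The given witness yields a good point $z^0$. To see this, subtract an action optimal under $p_0$ from all actions, let $b_j=\max_a\pi_j\cdot u_a$, and project the plan's columns orthogonally on $E$.

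Let $(X,b)$ be a vertex of the pointed polyhedron $\{z\in\mathcal K:G(z)\in G(z^0)+L\}$. It is good. Let $\mathcal F$ be the linear space obtained by turning the inequalities of $\mathcal K$ that are tight at $(X,b)$ into equations. At a vertex, $\mathcal F\cap G^{-1}(L)=\{0\}$, so
\begin{equation}\label{e:dim}
\dim\mathcal F+d\le N+1.
\end{equation}
If equality holds, then $G(\mathcal F)+L=\R^{N+1}$. In that case, move $(X,b)$ slightly within $\mathcal F$ so that it is strictly good. This leaves the set of tight inequalities unchanged.

\emph{Step 3: counting.} Let $B$ and $\Sigma$ be as in Lemma \ref{l:poly} for this $b$. Let $V$ be the number of vertices of $B$. The points in the list $0,(x_s)_{s\in S}$ lie in $B$. Let $e$ be the number of entries of this list that are not vertices.

Let $T$ be the space of $b'\in\R^M$ such that, for each vertex $w$, the system $\pi_j\cdot y=b'_j$ $(j\in I(w))$ has a solution $y\in E$. Each vertex imposes $|I(w)|-h$ linear conditions, so $\dim T\ge M-\Sigma+V$.

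Each $x\in B$ has $I(x)\subseteq I(w)$ for some vertex $w$. So for $b'\in T$ the system indexed by $I(x)$ is solvable, with at least one free parameter if $x$ is not a vertex. Choosing $b'\in T$ and one solution for each entry of the list thus gives a space of dimension at least $\dim T+e$. Requiring the solution for the first entry to be $0$ costs at most $h$ dimensions and leaves a subspace of $\mathcal F$. Hence $\dim\mathcal F\ge M-\Sigma+V+e-h$, that is,
\[
V+e+d\le(\dim\mathcal F+d-N)+(\Sigma+N-M)+h.
\]
By \eqref{e:mono}, \eqref{e:dim} and Lemma \ref{l:poly},
\begin{equation}\label{e:count}
V+e+d\le g(N,h)+1.
\end{equation}
Equality in \eqref{e:count} requires both equality in \eqref{e:dim} and $\Sigma=f(M,h)-1$.

\emph{Step 4: from good points to witnesses.} Suppose $(X,b)$ is good and a protocol $\sigma$ induces $X$ from actions $u_a\in B$, $a\in A$, whose convex hull contains $0$. Write $\sigma_a=(\sigma(a\mid s))_s\in\R^S$ and
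\[
L_\sigma=\Big\{\ell\Big(\sum_ay_a\sigma_a^\top\Big):y_a\in E^\perp\Big\}\subseteq L.
\]
We claim there is a witness with at most $|A|+d-\dim L_\sigma$ actions.

If $L_\sigma\ne L$, some $Y\in(E^\perp)^S$ supported on one column $s$ has $\ell(Y)\notin L_\sigma$. Add an action with payoff $x_s$ and play it for sure after $s$. The plan is unchanged. The span of the $\sigma_a$ now contains its previous value and the unit vector at $s$, so $L_\sigma$ grows strictly. Repeat until $L_\sigma=L$.

Since $(X,b)$ is good, we can then choose $y_a\in E^\perp$ with $G(X,b)+\ell(\sum_ay_a\sigma_a^\top)\in\R_{++}\times\R_+^N$. Replace each $u_a$ by $u_a+y_a$. This changes no action's value under any of $p_0,\dots,p_N$. Agent $i$'s benchmark is at most $b_{j(i)}$ and the outsider's is at least $0$, so we have a witness.

\emph{Step 5: conclusion.} Use as actions the $V$ vertices and the $e$ other entries of the list. Step 4 gives a witness with at most $V+e+d$ actions. We are done unless equality holds in \eqref{e:count}, so suppose it does.

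If $d\ge1$, note that $(X,b)$ is strictly good and that $V+e\ge N+2-d\ge2$. The vectors $z\in\R^S$ with $\ell(yz^\top)=0$ for all $y\in E^\perp$ form a proper subspace. With at least two actions, an arbitrarily small change in $\sigma$ moves some $\sigma_a$ out of it. The new plan, together with $b$, is still good, and now $\dim L_\sigma\ge1$. Step 4 saves one action.

If $d=0$, use Lemma \ref{l:poly}(a): $B$ has $V\le\Sigma=f(M,h)-1$ vertices and at most $h$ unbounded edges. For large $R$, the polytope $B\cap\{x:\sum_j\pi_j\cdot x\ge-R\}$ contains $0$ and every $x_s$. Its vertices are those of $B$ and one point on each unbounded edge. Apply Step 4 with these at most $g(N,h)$ actions.
\end{proof}

\begin{proof}[Proof of sharpness]
For $N=1$ we have $q=2$, and the example in the proof of Proposition \ref{p:common} can be taken with full support. For $N\ge2$, it suffices to show that $k+1$ actions can be needed with $h$ states whenever $2\le h\le N$ and $2\le k\le g(N,h)-1$.

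\emph{Step 1: the target plan.} Take $B^*=\{x\in\R^h:p_i\cdot x\le b^*_i,\ 1\le i\le N\}$ from Lemma \ref{l:poly}(b). Mark its vertices and one relative interior point of each unbounded edge, $g(N,h)$ points in all. Choose a vertex $v^*$ and $k$ other marked points $x^*_s$, $s\in S$, including two that lie on different edges through $v^*$. These are the columns of $X^*$.

Let $S_i=\{s:p_i\cdot x_s^*=b_i^*\}$. The group will be indexed by $J=\{i:S_i\ne\emptyset\}$. The two chosen edges ensure that $I(v^*)\subseteq J$. Let $p_0$ be the average of the $p_i$ with $i\in I(v^*)$. Then $v^*$ is the unique maximizer of $p_0\cdot x$ on $B^*$.

Let $\mathcal F$ be the space of plans for which, for each $i\in J$, the value $p_i\cdot x_s$ is constant on $S_i$. These $|J|$ constants determine $x_s$ if $x^*_s$ is a vertex, and determine it up to one parameter otherwise. So $\dim\mathcal F\le|J|+h$. The subspace
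\[
\mathcal F_0=\{\lambda X^*+v\one^\top:\lambda\in\R,\ v\in\R^h\}\subseteq\mathcal F
\]
has dimension $h+1$. Thus $\dim(\mathcal F/\mathcal F_0)\le|J|-1$, and we can choose matrices $C_i$, $i\in J$, that are orthogonal to $\mathcal F_0$, sum to zero, and span the dual of $\mathcal F/\mathcal F_0$. Being orthogonal to $\mathcal F_0$, they have zero row sums.

\emph{Step 2: the beliefs.} We first allow negative entries. Two distinct boundary points of $B^*$ never differ by a multiple of $\one$, since the smaller would be interior. So $X^*$ is not of the form $v\one^\top+\one t^\top$. Hence some matrix $D$ with zero row and column sums has $D\cdot X^*=1$.

Let $\rho_i$ be uniform on $S_i$, let $\rho$ be uniform on $S$, and let $R_i=p_i\rho_i^\top$. Write $\bar R$ and $\bar p$ for averages over $J$. Set
\[
P_i=\bar R+(p_i-\bar p)\rho^\top+\gamma_iD+\delta C_i\quad(i\in J),\qquad P_0=p_0\rho^\top+\gamma_0D,
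\]
with the $\gamma$'s chosen so that
\[
P_i\cdot X^*=R_i\cdot X^*=b_i^*,\qquad P_0\cdot X^*=\max_sp_0\cdot x^*_s<p_0\cdot v^*.
\]
The $\gamma_i$ do not depend on $\delta$ and sum to zero over $J$. So $\sum_JP_i=\sum_JR_i$. Each $P_i$, including $P_0$, has row sums $p_i$. Its column sums are positive for small $\delta$, because every signal belongs to some $S_i$.

The matrices $P_i-R_i$ are orthogonal to $\mathcal F_0$. They span the dual of $\mathcal F/\mathcal F_0$ for all but finitely many $\delta$, since a suitable determinant is a polynomial in $\delta$ with nonzero leading coefficient. Fix a small $\delta$ with this property.

To remove negative entries, let $\Gamma=\varepsilon I+(1-\varepsilon)\one\one^\top/h$. For small $\varepsilon>0$, every $\Gamma P_i$ is a strictly positive belief with prior $\Gamma p_i$. The matrix $\Gamma$ is symmetric and invertible, so $u_a\mapsto\Gamma^{-1}u_a$ is a bijection between decision problems that preserves all expected payoffs and benchmarks. We may therefore continue to work with the $P_i$.

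\emph{Step 3: all witnesses are large.} The plan $X^*$, with actions $v^*$ and $(x^*_s)_s$, is a witness. Now take any witness, with plan $X$ and benchmarks $b_i$. For $i\in J$,
\[
P_i\cdot X\ge b_i\ge R_i\cdot X.
\]
Summing over $J$ shows that all these inequalities are equalities. The second equality gives $p_i\cdot x_s=b_i$ on $S_i$, so $X\in\mathcal F$. Then $(P_i-R_i)\cdot X=0$ for all $i$ gives $X\in\mathcal F_0$.

After translating all actions, $X=\lambda X^*$ and $b_i=\lambda b_i^*$. Some $i\in J$ and $s$ have $p_i\cdot x^*_s<b^*_i$, so $\lambda\ge0$. If $\lambda=0$, every action has $p_0\cdot u_a\le0=P_0\cdot X$, and the outsider accepts. So we may rescale to $\lambda=1$.

Every action used after $s$ must satisfy with equality all the constraints tight at $x^*_s$. If $x_s^*$ is a vertex, it is therefore itself an action. If it lies on an unbounded edge, some action lies on that edge at or beyond $x^*_s$. This gives $k$ distinct actions. Since $p_0\cdot x$ is nonincreasing along unbounded edges, each has $p_0\cdot u_a\le P_0\cdot X^*$. The outsider rejects, so there is at least one more action.
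\end{proof}

\subsection{Proof of Proposition \ref{p:inf}}
\begin{proof}
\emph{The bounds.} Take a witness with at least two actions, and let $R>\sup|u|$. Given $\omega$, draw a new state in $\{-R,R\}^A$ whose coordinates are independent with means $u_a(\omega)$. Given $s$, independently draw a new signal in $A$ from $\sigma(\cdot\mid s)$. Each belief induces a belief on these finite spaces, and a common prior induces a common full-support prior.

Let action $a$ pay coordinate $a$. Following the new signal is then a witness in the finite model. The finite results give a witness with at most $q$ actions. Composing its payoffs and protocol with the two kernels gives such a witness in the original model.

\emph{The criteria.} Sufficiency is proved as before, noting that the set of beliefs that accept a given protocol is closed in total variation. For necessity we use one fact repeatedly. Call a linear combination of indicators of measurable rectangles \emph{simple}. A finite signed measure that vanishes on rectangles is zero. So, given finitely many finite signed measures, the vector of integrals of any bounded measurable function is also the vector of integrals of a simple one.

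If $P_0\notin\conv\{P_1,\dots,P_N\}$, separation in the span of $P_0,\dots,P_N$ thus gives a simple $X$ with $P_i\cdot X>P_0\cdot X$ for all $i\ge1$. It has finitely many distinct columns, which gives a witness under the fixed benchmark.

Now suppose $P_0$ is outside the closure of $\mathcal H(\bP)$. Let $\kappa$ be the sum of the signal marginals of $P_0,\dots,P_N$, and let $\Lambda=\sum_{i=0}^N(P_i+p_i\otimes\kappa)$. The elements of $\mathcal H(\bP)$ with all $\rho_i\ll\kappa$ form a convex subset of $L^1(\Lambda)$. Separation gives a bounded measurable $X$ satisfying \eqref{e:sep} for $\kappa$-almost every $s$. Setting $x_s$ to a sufficiently negative constant on a $\kappa$-null set makes \eqref{e:sep} hold for all $s$.

Choose a basis $\pi_1,\dots,\pi_h$ of the span of $p_1,\dots,p_N$, and bounded measurable functions $\phi_j$ with $\pi_l\cdot\phi_j=\delta_{lj}$. Define $(\Pi X)_s=x_s-\sum_j(\pi_j\cdot x_s)\phi_j$. Each map $X\mapsto P_i\cdot\Pi X$ is integration against a finite signed measure. So some simple $X'$ has $P_i\cdot\Pi X'=P_i\cdot\Pi X$ for $0\le i\le N$.

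The plan $X-\Pi X+\Pi X'$ has the same values as $X$ in \eqref{e:sep}, and its columns form a bounded subset of a finite-dimensional space. They therefore lie in a polytope contained in $\{x:p_i\cdot x\le P_i\cdot X\text{ for all }i\ge1\}$. Use its vertices as actions, with the protocol given by barycentric coordinates in a triangulation. Adding the safe action from Lemma \ref{l:dual} gives a witness.
\end{proof}

\end{document}
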